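# A short proof of efficiency in the shape invariant model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vimond (2010) proved that Fourier profile least squares efficiently estimates the shifts, amplitudes and levels of noisy periodic curves with an unknown common shape. We give a short, self-contained proof that includes the lower bound. All estimates of the noise follow from one second-moment inequality, and the likelihood equations are solved directly. The proof also weakens the hypotheses: the cut-off condition $m^4/n\to0$ becomes $m^3/n\to0$, and the condition $\sum|l||c_l(f)|<\infty$ is dropped.

## 1. The theorem

### Model and estimator

Fix $J\ge2$. On the grid $t_r=2\pi(r-1)/n$, $1\le r\le n$, we observe

$$Y_j(t_r)=a_jf(t_r-\theta_j)+v_j+\sigma\varepsilon_j(t_r),\qquad 1\le j\le J,$$

where the $\varepsilon_j(t_r)$ are independent standard normal variables. The noise level $\sigma>0$ is unknown. So is the shape $f$, a continuous $2\pi$-periodic function with mean zero. The other parameters satisfy

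$$\theta_1=0,\qquad |a|^2=J,\qquad a_1>0,\qquad |v_j|\le v_{\max}.\tag{1}$$

The target is $\beta=(\theta_2,\dots,\theta_J,a_2,\dots,a_J,v_1,\dots,v_J)$. Shifts are angles. An angle compared with $\theta_j$ is represented in $(\theta_j-\pi,\theta_j+\pi]$.

Write $\tau_s\phi=\phi(\cdot+s)$ and

$$\langle\phi,\psi\rangle=\frac1{2\pi}\int_0^{2\pi}\phi\psi,\qquad \langle\phi,\psi\rangle_n=\frac1n\sum_r\phi(t_r)\psi(t_r),$$

with norms $\|\cdot\|$ and $\|\cdot\|_n$. Let $\mathcal T$ be the space of real trigonometric polynomials with mean zero and degree at most $m=m_n$. Vimond's profile likelihood estimator $(\hat\theta,\hat a,\hat v)$ is obtained by minimizing

$$\sum_j\|Y_j-b_j\,p(\cdot-\vartheta_j)-z_j\|_n^2\tag{2}$$

over $p\in\mathcal T$ and over $(\vartheta,b,z)$ satisfying (1). We allow $b_1=0$ so that a minimizer always exists, and take any measurable one. This is harmless, since we shall prove $\hat a_1\to a_1>0$ in probability.

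A *local sequence* is a parameter $(\tilde\theta,\tilde a,\tilde v,\tilde f,\tilde\sigma)$ of the model, depending on $n$, such that

$$\sqrt n(\tilde\theta-\theta,\tilde a-a,\tilde v-v)\to(\dot\theta,\dot a,\dot v),\qquad \sqrt n(\tilde f-f)\to h\ \text{ uniformly},\qquad\tilde\sigma\to\sigma.$$

It is *straight* if $\tilde\beta=\beta+\dot\beta/\sqrt n$, $\tilde f=f+h/\sqrt n$ and $\tilde\sigma=\sigma$ for large $n$.

Finally, put $A=(a_2,\dots,a_J)^\top$, $D=\operatorname{diag}(a_2,\dots,a_J)$ and

$$\Gamma=\sigma^2\operatorname{diag}\left(\frac{D^{-2}+a_1^{-2}\mathbf 1\mathbf 1^\top}{\|f'\|^2},\ \frac{I_{J-1}-AA^\top/J}{\|f\|^2},\ I_J\right).$$

This is the matrix $\sigma^2H^{-1}$ of [10].

**Theorem.** *Suppose that $f$ is $C^1$ and nonconstant, that $a_j\ne0$ and $|v_j|<v_{\max}$ for all $j$, and that $m\to\infty$ and $m^3/n\to0$. Assume the identifiability condition*

$$\tau_sf=\pm f\quad\text{only if}\quad s\in2\pi\mathbb Z.\tag{I}$$

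*Then $\hat\beta$ is asymptotically normal, regular and efficient, in the following sense.*

**(a)** *Along every local sequence, including the constant one, $\sqrt n(\hat\beta-\tilde\beta)\Rightarrow\mathcal N(0,\Gamma)$.*

**(b)** *Let $T_n$ be any estimator such that $\sqrt n(T_n-\tilde\beta)$ has the same limit law along all straight sequences. Then that law is the convolution of $\mathcal N(0,\Gamma)$ with a probability measure.*

### Previous results

The model is due to Lawton, Sylvestre and Maggio [9]. Härdle and Marron [8] obtained asymptotically normal estimators by kernel smoothing. Gamboa, Loubes and Maza [5] treated pure shifts with a weighted Fourier criterion, whose minimizer is asymptotically normal but in general not efficient.

Vimond [10, Theorem 3.1] proved the theorem above under the further assumptions that $\sum|l||c_l(f)|<\infty$, that $m^4/n\to0$, and that $n$ is odd. Here $c_l(f)$ are the Fourier coefficients of $f$. Later work treats compact Lie groups [3], recursive estimators under random design [4], and sieve profile likelihood under abstract conditions [1]. I know of no proof of Vimond's theorem other than the original.

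Two conditions in our statement are not printed in hers, but her conclusion needs them.

- If $|v_j|=v_{\max}$, then $\hat v_j-v_j$ has constant sign and cannot have the stated normal limit.
- If (I) fails, two values of $\beta$ give the same law, so no estimator is consistent at both. Her consistency theorem assumes that $2\pi$ is the minimal period, which is the "$+$" half of (I). The other half matters too: for $f=\cos$, the pairs $(\theta_2,a_2)$ and $(\theta_2+\pi,-a_2)$ give the same curve.

Fraysse [4, §2] already noted that her constraints do not ensure identifiability. Section 4 removes (I), up to the unavoidable relabelling, so no shape allowed in [10] is left out.

### What is new

The contribution is the proof, together with the weaker hypotheses it allows.

| Part | Proof in [10] | Proof here |
|---|---|---|
| Uniform convergence | Split the criterion into deterministic, linear and quadratic parts, subdivide each, and bound the Fourier and aliasing sums (Lemma 4.1) | The triangle inequality |
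| Normality | Differentiate each part, prove uniform convergence of the Hessian, and invert its limit (Propositions 4.1, 4.2) | Subtract two scalar equations for the shifts, and normalize a vector for the amplitudes |
| Efficiency | An infinite-dimensional tangent space, Riesz representers, and the McNeney–Wellner theory (Propositions 3.1, 3.2, Lemma 4.3) | A $3J$-dimensional family with diagonal information |

No result of [10], and no theorem of semiparametric theory, is used.

Some ingredients are classical. Pairwise cross-correlations are standard in time-delay estimation [6]. The threshold $m^3=o(n)$ matches the condition on the weights in the gradient estimate of [5, Proposition 5.1]. The last paragraph of Section 3 is Bickel's characteristic-function proof of Hájek's convolution theorem [7]; see [2, §2.3].

## 2. Linearizing the estimator

Put $f_j=f(\cdot-\theta_j)$ and write $Y_j=a_jf_j+v_j+e_j$. If $f$ were known, we could fit each curve separately. The first-order errors in its shift, amplitude and level, multiplied by $\sqrt n$, would be

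$$S_j=-\frac{\sqrt n\,\langle e_j,f_j'\rangle_n}{a_j\|f'\|^2},\qquad B_j=\frac{\sqrt n\,\langle e_j,f_j\rangle_n}{\|f\|^2},\qquad Z_j=\sqrt n\,\langle e_j,1\rangle_n.$$

Let $W_n=(S,B,Z)\in\mathbb R^{3J}$. Restoring the normalization (1) acts, to first order, by the linear map

$$L(s,b,z)=\Big((s_j-s_1)_{j\ge2},\ \big(b_j-\tfrac{a\cdot b}{J}a_j\big)_{j\ge2},\ z\Big).$$

The next proposition says that $\hat\beta$ behaves like this oracle. Its errors need not be centred, so it covers local sequences as well.

**Proposition.** *Let $\theta,a,v,f,m$ be as in the theorem. Suppose that $e_1,\dots,e_J$ are independent random vectors in $\mathbb R^n$ and that, for a constant $K$,*

$$\mathbb E\langle e_j,y\rangle_n^2\le K\|y\|_n^2/n\qquad(y\in\mathbb R^n).\tag{3}$$

*Then $\sqrt n(\hat\beta-\beta)=LW_n+o_p(1)$.*

### Step 1. The criterion and the levels

For large $n$ we have $2m<n$, so the two inner products agree on $\mathcal T\oplus\mathbb R$. Let $P$ and $\Pi$ be the orthogonal projections onto $\mathcal T$ for $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_n$ respectively. Both retain the Fourier coefficients with $1\le|l|\le m$. The projection $P$ computes them by integrals, and $\Pi$ by Riemann sums.

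Put $X_j=\tau_{\theta_j}\Pi Y_j$ and $\vartheta=\theta+s$. Shifts are isometries of $\mathcal T$, so by Pythagoras (2) equals

$$\text{const}+\sum_j(\langle Y_j,1\rangle_n-z_j)^2+\sum_j\|\tau_{s_j}X_j-b_jp\|^2.$$

Thus $\hat v_j$ is $\langle Y_j,1\rangle_n$ clipped to $[-v_{\max},v_{\max}]$. Since $f$ is Lipschitz with mean zero, $\langle Y_j,1\rangle_n=v_j+Z_j/\sqrt n+O(1/n)$. By (3), $Z_j=O_p(1)$, so the clipping is inactive with probability tending to one. This proves the proposition for the levels.

The last sum is smallest at $p=J^{-1}\sum_jb_j\tau_{s_j}X_j$. Its value there is $\sum_j\|X_j\|^2-Q(s,b)/J$, where

$$Q(s,b)=\Big\|\sum_jb_j\tau_{s_j}X_j\Big\|^2=\sum_{j,k}b_jb_kC_{jk}(s_j-s_k),\qquad C_{jk}(t)=\langle\tau_tX_j,X_k\rangle.$$

Hence, with $\delta=\hat\theta-\theta$, the pair $(\delta,\hat a)$ maximizes $Q$.

### Step 2. The noise

Let $g=Pf$. Then $g'=Pf'$, and $g\to f$ and $g'\to f'$ in $L^2$. Write

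$$X_j=a_jg+\eta_j,\qquad \eta_j=\tau_{\theta_j}\big(\Pi e_j+a_j(\Pi-P)f_j\big)\in\mathcal T.$$

For $l\neq0$, the function $f_j(t)e^{-ilt}$ has Lipschitz constant $O(|l|)$, so its Riemann sum has error $O(|l|/n)$. By Parseval, $\|(\Pi-P)f_j\|^2=O(m^3/n^2)=o(1/n)$. Therefore

$$\langle\eta_j,p\rangle=\langle e_j,\tau_{-\theta_j}p\rangle_n+o(n^{-1/2})\|p\|\qquad(p\in\mathcal T),\tag{4}$$

where the remainder is deterministic and uniform in $p$. Taking $p=P\phi$ and using (3) gives the basic inequality

$$\mathbb E\langle\eta_j,\phi\rangle^2\le K'\|\phi\|^2/n\qquad(\phi\in L^2).\tag{5}$$

We draw three consequences. First, sum (5) over an orthonormal basis of the $2m$-dimensional space $\mathcal T$, and use $\|p'\|\le m\|p\|$ on $\mathcal T$:

$$\mathbb E\|\eta_j\|^2=O(m/n)=o(n^{-1/2}),\qquad\mathbb E\|\eta_j'\|^2=O(m^3/n)=o(1).\tag{6}$$

In particular, $\|X_j-a_jf\|$ and $\|X_j'-a_jf'\|$ are $o_p(1)$.

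Second,

$$\langle\eta_j',\eta_k\rangle=o_p(n^{-1/2}).\tag{7}$$

For $j=k$ the left side vanishes by periodicity. For $j\ne k$, condition on $\eta_j$ and apply (5) to $\eta_k$. The second moment is then at most $K'\,\mathbb E\|\eta_j'\|^2/n=o(1/n)$.

Third, for each continuous periodic $\phi$ with mean zero,

$$\langle\eta_j,\phi\rangle=\langle e_j,\tau_{-\theta_j}\phi\rangle_n+o_p(n^{-1/2}).\tag{8}$$

For a trigonometric polynomial this is (4). The general case follows by uniform approximation, because (3) and (5) bound the second moments of both inner products by a constant times $\sup|\phi|^2/n$.

### Step 3. Consistency

Let $F(s,b)=\|\sum_ja_jb_j\tau_{s_j}f\|$. By the triangle inequality,

$$\sup_{s,b}\big|\sqrt{Q(s,b)}-F(s,b)\big|\le\sqrt J\sum_j\|X_j-a_jf\|=o_p(1).$$

Hence $F(\delta,\hat a)\ge F(0,a)-o_p(1)$. On the other hand,

$$F(s,b)\le\|f\|\sum_j|a_jb_j|\le J\|f\|=F(0,a).$$

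Equality in the second inequality forces $b_j=\epsilon_ja_j$ with signs $\epsilon_j$, where $\epsilon_1=1$. Equality in the first then forces the functions $\epsilon_j\tau_{s_j}f$, which have equal norms, to coincide. Since $s_1=0$, they all equal $f$. By (I), $(s,b)=(0,a)$.

So the continuous function $F$ has a unique maximizer on a compact set. It follows that $(\delta,\hat a)\to(0,a)$ in probability.

### Step 4. The shifts

Adding a constant to every $s_j$ does not change $Q$. So $\partial Q/\partial s_j$ vanishes at $(\delta,\hat a)$ for every $j$, including $j=1$. With probability tending to one all $\hat a_j$ are nonzero, and then

$$\sum_k\hat a_kC_{jk}'(\delta_j-\delta_k)=0\qquad(1\le j\le J).\tag{9}$$

Put $u_j=-\langle\eta_j,f'\rangle/(a_j\|f'\|^2)$, which is $O_p(n^{-1/2})$ by (5). Expand $C'_{jk}(0)=\langle a_jg'+\eta_j',\,a_kg+\eta_k\rangle$, integrate by parts, and use $g'=Pf'$ and (7):

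$$C_{jk}'(0)=a_j\langle\eta_k,f'\rangle-a_k\langle\eta_j,f'\rangle+\langle\eta_j',\eta_k\rangle=a_ja_k\|f'\|^2(u_j-u_k)+o_p(n^{-1/2}).\tag{10}$$

By (6), Step 3 and the continuity of translation in $L^2$,

$$C_{jk}''(t)=-\langle\tau_tX_j',X_k'\rangle=-a_ja_k\|f'\|^2+o_p(1)\quad\text{uniformly for }|t|\le2|\delta|.\tag{11}$$

With $d=u-\delta$, the mean value theorem now gives

$$C'_{jk}(\delta_j-\delta_k)=a_ja_k\|f'\|^2(d_j-d_k)+o_p(n^{-1/2}+|\delta|).$$

So (9) becomes

$$(a\cdot\hat a)\,d_j=\sum_ka_k\hat a_kd_k+o_p(n^{-1/2}+|\delta|).$$

The sum on the right does not depend on $j$. Subtract the equation for $j=1$, and use $a\cdot\hat a=J+o_p(1)$ and $\delta_1=0$:

$$\delta_j=u_j-u_1+o_p(n^{-1/2}+|\delta|).$$

Absorbing the term $o_p(|\delta|)$ into the left side shows that $|\delta|=O_p(n^{-1/2})$. Then (8) gives $\sqrt n\,\delta_j=S_j-S_1+o_p(1)$.

### Step 5. The amplitudes

Let $G$ be the Gram matrix with entries $G_{jk}=C_{jk}(\delta_j-\delta_k)$. The vector $\hat a$ maximizes the even function $b^\top Gb$ on the sphere $|b|^2=J$. Hence $G\hat a=\lambda\hat a$ for some $\lambda\ge0$.

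Put $w_j=\langle\eta_j,g\rangle/\|g\|^2=O_p(n^{-1/2})$. By (10), (11) and Taylor's formula, $G_{jk}=C_{jk}(0)+O_p(1/n)$. By (6), $\langle\eta_j,\eta_k\rangle=o_p(n^{-1/2})$. Expanding $C_{jk}(0)=\langle a_jg+\eta_j,\,a_kg+\eta_k\rangle$ therefore gives

$$G=\|g\|^2(a+w)(a+w)^\top+o_p(n^{-1/2}).$$

Apply this to $\hat a$. Since $\|g\|^2(a+w)\cdot\hat a=J\|f\|^2+o_p(1)$, with probability tending to one $\hat a$ is a positive multiple of $a+w+o_p(n^{-1/2})$. The normalization $b\mapsto\sqrt J\,b/|b|$ has derivative $I-aa^\top/J$ at $a$, so

$$\hat a-a=(I-aa^\top/J)\,w+o_p(n^{-1/2}).$$

Finally, $\langle\eta_j,g\rangle=\langle\eta_j,f\rangle$, so (8) gives $\sqrt n\,w=B+o_p(1)$. This proves the proposition. ∎

## 3. Proof of the theorem

**Part (a).** Along a local sequence, the data are $Y_j=a_jf_j+v_j+e_j$ with

$$e_j=\tilde\sigma\varepsilon_j+\mu_{nj}/\sqrt n,\qquad \mu_{nj}=\sqrt n\,\big(\tilde a_j\tilde f(\cdot-\tilde\theta_j)+\tilde v_j-a_jf_j-v_j\big).$$

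Since $f'$ and $h$ are uniformly continuous, $\mu_{nj}$ converges uniformly to

$$\mu_j=-a_j\dot\theta_jf_j'+\dot a_jf_j+\dot v_j+a_jh(\cdot-\theta_j).\tag{12}$$

We have $n\,\mathbb E\langle e_j,y\rangle_n^2=\tilde\sigma^2\|y\|_n^2+\langle\mu_{nj},y\rangle_n^2$. So (3) holds, and the proposition applies.

The vector $W_n$ is Gaussian, and its means and covariances are Riemann sums. The functions $f'$, $f$ and $1$ are orthogonal, and $h$ has mean zero. Hence the covariance of $W_n$ tends to the diagonal matrix

$$\Sigma=\sigma^2\operatorname{diag}\Big(\|f'\|^{-2}\operatorname{diag}(a_1^{-2},\dots,a_J^{-2}),\ \|f\|^{-2}I_J,\ I_J\Big),$$

and its mean tends to

$$\Big(\dot\theta-\frac{\langle h,f'\rangle}{\|f'\|^2}\mathbf 1,\ \ \dot a+\frac{\langle h,f\rangle}{\|f\|^2}a,\ \ \dot v\Big).$$

The map $L$ annihilates both terms containing $h$. The constraints (1) give $\dot\theta_1=0$ and $a\cdot\dot a=0$, so $L$ sends this mean to $\dot\beta=\lim\sqrt n(\tilde\beta-\beta)$.

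Also $L\Sigma L^\top=\Gamma$. Indeed, the first block is the covariance of the differences $s_j-s_1$ of independent variables, and the second follows because $I-aa^\top/J$ is an orthogonal projection. Thus $\sqrt n(\hat\beta-\beta)\Rightarrow\mathcal N(\dot\beta,\Gamma)$, which is (a).

**Part (b).** Given $x=(s,b,z)\in\mathbb R^{3J}$, take the straight sequence with

$$\dot\beta=Lx,\qquad h=-s_1f'+\frac{a\cdot b}{J}f,$$

and with $\tilde a_1$ determined by (1). Then $\dot\theta=s-s_1\mathbf 1$ and $\dot a=b-(a\cdot b)a/J$, so (12) reduces to $\mu_j=-a_js_jf_j'+b_jf_j+z_j$.

Work under the fixed parameter, where $e_j=\sigma\varepsilon_j$. The log-likelihood ratio of the straight sequence is

$$\Lambda_n=\sigma^{-2}\sum_j\Big(\sqrt n\,\langle e_j,\mu_{nj}\rangle_n-\tfrac12\|\mu_{nj}\|_n^2\Big)=x^\top\Sigma^{-1}W_n-\tfrac12x^\top\Sigma^{-1}x+o_p(1).$$

The variables $e^{\Lambda_n}$ are uniformly integrable, because $\mathbb Ee^{2\Lambda_n}=\exp(\sigma^{-2}\sum_j\|\mu_{nj}\|_n^2)$ is bounded.

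By tightness, $(\sqrt n(T_n-\beta),W_n)$ converges in law along a subsequence to some $(R,W)$, with $W\sim\mathcal N(0,\Sigma)$. The hypothesis on $T_n$ and a change of measure give, for all real vectors $x$ and $\xi$,

$$\mathbb Ee^{i\xi\cdot R}=\mathbb E\exp\Big(i\xi\cdot(R-Lx)+x^\top\Sigma^{-1}W-\tfrac12x^\top\Sigma^{-1}x\Big).$$

Since $W$ is Gaussian, the right side is an entire function of $x$. The identity therefore holds for complex $x$ too. At $x=-i\Sigma L^\top\xi$ it reads

$$\mathbb Ee^{i\xi\cdot R}=e^{-\xi^\top\Gamma\xi/2}\;\mathbb Ee^{i\xi\cdot(R-LW)}.$$

So the law of $R$ is the convolution of $\mathcal N(0,\Gamma)$ with the law of $R-LW$. ∎

## 4. Shapes with symmetries

Now drop (I) and keep the other assumptions. Call $(s_j,\epsilon_j)_{j\le J}$ a *relabelling* if $(s_1,\epsilon_1)=(0,1)$ and $\tau_{s_j}f=\epsilon_jf$ with $\epsilon_j=\pm1$ for all $j$. There are finitely many relabellings modulo $2\pi$, because $c_l(f)\ne0$ forces $e^{ils_j}=\pm1$. Each gives a parameter $(\theta_j+s_j,\epsilon_ja_j,v_j)_j$ with the same regression curves as the original.

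**Corollary.** *Without (I), part (b) holds unchanged. Part (a) holds for $(\hat\theta_j-s_j,\ \epsilon_j\hat a_j,\ \hat v_j)_j$, where $(s,\epsilon)$ is the relabelling whose parameter is nearest to the estimate.*

*Proof.* The proof of (b) did not use (I). Step 3 shows that the distance from the estimate to the finite set of equivalent parameters is $o_p(1)$. For each relabelling, apply Steps 4 and 5 at its parameter, on the event that it is the nearest one.

This change of parameter multiplies both $a_j$ and $f_j$ by $\epsilon_j$. It therefore leaves $e_j$, $S_j$, $Z_j$ and $a\cdot B$ unchanged, and multiplies $B_j$ by $\epsilon_j$. So on each of these finitely many events, the relabelled estimate satisfies the expansion in the proposition. Part (a) follows as before. ∎
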